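\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\usepackage{bm}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\bka}{\bm{\kappa}}
\newcommand{\bd}{\bm{\delta}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathsf{I}}

\begin{document}

\title{Closed form and model-independent bounds\\
for heavy quark pair production in $k_T$-factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study charm and beauty hadroproduction in $k_T$-factorization for an arbitrary unintegrated gluon distribution. We integrate the cross section of $g^*g^*\to Q\bar Q$ analytically over the invariant mass and decay angles of the pair, keeping the quark mass, both gluon virtualities and the angle between the gluons. This gives the transverse momentum and rapidity spectrum of the pair at leading $\ln(1/x)$, and the impact factor for all conformal spins. For every non-negative gluon distribution, the pair spectrum is proved to lie between $1$ and $14/5$ times the inclusive gluon spectrum multiplied by the heavy quark vacuum polarization. The lower constant is optimal. For exact longitudinal kinematics we derive bounds on the pair spectrum and on the $Q\bar Q$ azimuthal correlations.
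\end{abstract}

\maketitle

\section{Introduction}

When the collision energy $\sqrt s$ is much larger than the mass $m$ of a heavy quark, the perturbative series for its production contains large logarithms of $x\sim m/\sqrt s$. They are resummed by $k_T$-factorization\cite{CCH,CE,LRSS}, in which an off-shell gluon fusion cross section is convoluted with two unintegrated gluon distributions. Collinear calculations of beauty production have reached next-to-next-to-leading order\cite{NNLO}, but they do not resum these logarithms.

Inclusive data constrain the unintegrated distributions only weakly. Lipatov, L\"onnblad and Zotov\cite{LLZ} computed heavy quark spectra and azimuthal correlations at the Tevatron with four versions of the Linked Dipole Chain (LDC) model\cite{LDC}. All four describe $F_2$, yet their $B$ meson rates differ by about a factor of two. The version that best reproduces the rate gives too much decorrelation. Such calculations, including recent ones\cite{LK}, are numerical and are repeated for each distribution. They do not show which features of the result hold for all distributions.

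Several analytical results are known. The double Mellin transform of the total cross section was calculated by Camici and Ciafaloni\cite{CC} and by Ball and Ellis\cite{BE}. It is averaged over the angle between the gluons, so it does not determine the distribution in the pair transverse momentum $\bP$. Camici and Ciafaloni also identified a vacuum polarization term, which dominates when both gluon momenta are much larger than $|\bP|$ and $m$. The angular dependence was obtained for massless quarks by Fadin, Fiore, Flachi and Kotsky\cite{FFFK} (see also\cite{FFP}). For massive quarks the abelian part, which is suppressed by the square of the number of colours $N$, is known from QED\cite{QED}. The resummation of differential heavy quark distributions was carried out by Silvetti and Bonvini\cite{SB}, with exact kinematics and numerical integration.

In this paper we obtain the leading-colour part for arbitrary mass and angle in elementary functions. To our knowledge it has not been given before. The results of Refs.~\cite{BE,FFFK} are its angular average and its massless limit. We then use it to prove that the vacuum polarization term of Ref.~\cite{CC} is a lower bound at all momenta, and that the full result never exceeds $14/5$ times this term. These bounds hold for every non-negative gluon distribution, including those of the LDC model.

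In Section~\ref{sec:form} we review the factorization formula and bring the amplitude to a convenient form. Section~\ref{sec:res} contains the results and their derivations, and Section~\ref{sec:concl} our conclusions.

\section{The $k_T$-factorization formula and off-shell amplitude}
\label{sec:form}

We set $m=1$. Bold letters are Euclidean transverse vectors, and $\bar z=1-z$ for any fraction $z$. The gluon momenta are $k_i=n_i+k_{iT}$, where $n_i$ is $x_i$ times the light-like momentum of hadron $i$. The quark and antiquark have momenta $p_1$ and $p_2$. Their sum $P$ has rapidity $Y$ and $P^2=\hat s$. We define
\begin{equation}
a=\bk_1^2,\quad b=\bk_2^2,\quad d=\bk_1\cdot\bk_2=\sqrt{ab}\cos\phi,\quad c=\bP^2=a+b+2d ,
\end{equation}
and $\nu=2n_1\cdot n_2=\hat s+c$. The factorization formula\cite{CCH,CE} reads
\begin{equation}
\frac{d\sigma}{dY\,d^2\bP}=\int_{4+c}^\infty\frac{d\nu}{\nu}\int\frac{d^2\bk_1}{\pi^2}\,
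\F(x_1,a)\F(x_2,b)\,\hat\sigma ,\qquad x_{1,2}=\sqrt{\nu/s}\;e^{\pm Y}.
\label{fact}
\end{equation}
Here $xg(x,\mu^2)=\int^{\mu^2}d\bk^2\F(x,\bk^2)$, and $\F=0$ for $x>1$. The scale of $\alpha_s$, and any second scale in $\F$, may depend on $m$ and $\bP$ but are otherwise held fixed. In the LDC model $\F$ is a sum of positive chain weights, and to leading $\ln(1/x)$ it has no second scale\cite{LLZ,LDC}.

To leading $\ln(1/x)$ the fractions $x_{1,2}$ are evaluated at a fixed value $\nu=\nu_*$ of order $4+c$. The spectrum (\ref{fact}) then becomes
\begin{equation}
\mathcal S(\nu_*)=\int\frac{d^2\bk_1}{\pi^2}\,\F(x_1,a)\F(x_2,b)\,K(\bk_1,\bk_2),
\qquad K=\int\frac{d\nu}{\nu}\,\hat\sigma .
\label{LL}
\end{equation}
We bound the error of this step in Eq.~(\ref{sandwich}).

The gauge-invariant amplitude\cite{CCH,CE,FL} is
\begin{align}
\mathcal M=\frac{4\pi\alpha_s}{\sqrt{ab}}\;\bar u(p_1)\Big[&
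t^At^B\frac{\slashed n_1(\slashed p_1-\slashed k_1+1)\slashed n_2}{(p_1-k_1)^2-1}
+t^Bt^A\frac{\slashed n_2(\slashed p_1-\slashed k_2+1)\slashed n_1}{(p_1-k_2)^2-1}\nonumber\\
&-[t^A,t^B]\frac{\nu}{2\hat s}\slashed\Gamma\Big]v(p_2),
\label{amp}
\end{align}
where $\Gamma=(1-2a/\nu)n_1-(1-2b/\nu)n_2-(k_1-k_2)_T$ is the Lipatov vertex. Let $z$ be the fraction of $n_1$ carried by the quark, and put
\begin{equation}
u=z\bar z,\qquad \bka=\bp_1-z\bP,\qquad S=\bka^2+1=u\hat s,\qquad Z=S+uc=u\nu .
\end{equation}

In the light-cone helicity basis each spinor product that we need is a matrix $A^0+i\vec\sigma\cdot\vec A$ with real coefficients. We record it as a vector in $\mathbb R^4$. The spin sum of its square is twice the squared Euclidean norm. Define
\begin{equation}
\I=(1,0,\mathbf 0),\quad
V(\be,\bl)=\big((1-2z)\,\be\cdot\bl,\ \be\times\bl,\ \be\big),\quad
\Psi(\bk,\bl)=\frac{V(\bk,\bl)+2u\bk^2\,\I}{\bl^2+1+u\bk^2}.
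\end{equation}
Take an on-shell pair with fractions $z,\bar z$, total transverse momentum $\bQ$ and quark transverse momentum $\bl+z\bQ$. The standard products\cite{LB} are
\begin{gather}
\bar u\slashed n_2v=\nu\sqrt u\;\I,\qquad
\bar u(\be\cdot\bm\gamma)v=\frac{2u(\be\cdot\bQ)\,\I+V(\be,\bl)}{\sqrt u},\nonumber\\
\bar u\slashed n_1v=\frac{(u\bQ^2-\bl^2-1)\,\I+V(\bQ,\bl)}{\sqrt u}.
\end{gather}
The third follows from the first two by current conservation.

Since $\slashed n_2\slashed n_2=0$, the numerators of the quark propagators in (\ref{amp}) can be put on shell. The vertex $\slashed n_2$ conserves helicity. Apart from colour, the first two terms are therefore $\nu\sqrt u\,[\Psi(\bk_1,\bka+z\bk_2)-\I]$ and $-\nu\sqrt u\,[\Psi(\bk_1,\bka-\bar z\bk_2)-\I]$. In the third term we subtract $(1-2a/\nu)P$ from $\Gamma$, which removes $n_1$. Then $(\nu/2\hat s)\,\bar u\slashed\Gamma v=\nu\sqrt u\,[\Psi_0-\I]$, where
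\begin{equation}
\Psi_0=\frac{V(\bw,\bka)}{S}+\frac{2a}{\nu}\,\I=\frac ac\,\Psi(\bP,\bka)+\frac{V(\bC,\bka)}{S},
\label{psi0}
\end{equation}
with $\bw=\bk_1-a\bP/\nu$ and $\bC=\bk_1-a\bP/c$. The two colour-ordered amplitudes are thus
\begin{equation}
A_1=\Psi(\bk_1,\bka+z\bk_2)-\Psi_0,\qquad A_2=\Psi(\bk_1,\bka-\bar z\bk_2)-\Psi_0 .
\end{equation}
Such a separation into splitting before and after the exchange of $k_2$ is familiar from proton-nucleus collisions\cite{CGC}. Averaging over colours, with flux $2\nu$, we get
\begin{equation}
\hat\sigma=\frac{\pi\alpha_s^2\,\nu}{2(N^2-1)\,ab}\int dz\,\frac{d^2\bka}{\pi}\,
\delta\Big(\hat s-\frac Su\Big)\Big[N\big(|A_1|^2+|A_2|^2\big)-\frac1N|A_1-A_2|^2\Big].
\label{sigma}
\end{equation}
The map $z\to\bar z$, $\bka\to-\bka$ interchanges $|A_1|^2$ and $|A_2|^2$.

\section{Analytical results}
\label{sec:res}

Let $v=\xi\bar\xi$, and let $\langle\cdots\rangle$ denote the integral over $0<\xi<1$. We need the functions
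\begin{equation}
\Pi(q)=\langle v\ln(1+vq)\rangle,\quad f(q)=\langle\ln(1+vq)\rangle,\quad g=f-4\Pi,\quad h=f-2\Pi .
\end{equation}
The quantity $\alpha_s\Pi/\pi$ is the one-loop heavy quark vacuum polarization of the gluon. We write $q_\tau=\tau a+\bar\tau b$, and $F[a,b]=\big(F(a)-F(b)\big)/(a-b)$ for any function $F$.

Our main result is
\begin{equation}
\boxed{\;K=\frac{4\pi\alpha_s^2N}{N^2-1}\left[\frac{\Pi(c)}{c}+R-\frac{R_{\rm ab}}{2N^2}\right],\qquad
R=\Pi[a,b]-\frac U2\cos2\phi+\frac W2\,d\;}
\label{main}
\end{equation}
where
\begin{gather}
U=\int_0^1d\tau\,\tau\bar\tau\,h'(q_\tau),\qquad W=-\int_0^1d\tau\,\tau\bar\tau\,g''(q_\tau),\label{UW}\\
R_{\rm ab}=\int_0^1dz\int_0^1d\xi\;\frac{u+v-5uv-uv\cos2\phi}{1+ua+vb}.\label{Rab}
\end{gather}
The term $R_{\rm ab}$ is the known abelian part, which we leave as an integral. All other terms are elementary. With $\Theta=2\,{\rm arsinh}(\sqrt q/2)$ and $G(q)=\int_0^qg$,
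\begin{gather}
f=\sqrt{1+\frac4q}\;\Theta-2,\qquad \Pi=\frac{q-2}{6q}f+\frac1{18},\qquad G=\Theta^2+\frac{q-8}{3}f-\frac{5q}{9},\nonumber\\
W=\frac{2G[a,b]-g(a)-g(b)}{(a-b)^2},\qquad U=\frac{g[a,b]-(a+b)W}{2}.
\label{elem}
\end{gather}

\textit{Derivation of the kernel.} Integrating by parts with $\partial_\xi[v(1-2\xi)]=1-6v$ gives $f-6\Pi=-qg'$, that is,
\begin{equation}
(qg)'=2\Pi .
\label{ode}
\end{equation}
Every term of $A_1$ has the form $F=[V(\be,\bka+\bd)+\epsilon\,\I]/[(\bka+\bd)^2+\mu^2]$. Let $F'$ be a second such term, with $\bd'=0$. We cut off $|\bka|$ at a large value $\kappa_0$ and define
\[
(F,F')=\int dz\,\frac{d^2\bka}{\pi}\,F\cdot F'-\Big(\frac23\ln\kappa_0^2+\frac13\Big)\be\cdot\be' .
\]
The divergence is logarithmic, so shifts of $\bka$ are allowed. With a Feynman parameter $t$ and $\Delta=t\mu^2+\bar t\mu'^2+t\bar t\bd^2$,
\begin{align}
(F,F')=\int dz\,dt\,\Big\{&\be\cdot\be'\Big[\frac1\Delta-1-(1-2u)\ln\Delta\Big]
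-\frac{t\bar t(\be\times\bd)(\be'\times\bd)}{\Delta}\nonumber\\
&+\frac{[\epsilon+(1-2z)\bar t\,\be\cdot\bd]\,[\epsilon'-(1-2z)t\,\be'\cdot\bd]}{\Delta}\Big\}.
\label{master}
\end{align}
By (\ref{psi0}), $A_1=\Psi_1-(a/c)\Psi_P-\Psi_C$, where $\Psi_1=\Psi(\bk_1,\bka+z\bk_2)$, $\Psi_P=\Psi(\bP,\bka)$ and $\Psi_C=V(\bC,\bka)/S$. The subtractions cancel in $(A_1,A_1)$, because $\bk_1-a\bP/c-\bC=0$.

For the diagonal terms, (\ref{master}) and (\ref{ode}) give
\begin{equation}
(\Psi_1,\Psi_1)=-a[h(a)+ag'(a)]=-4a\Pi(a),\quad (\Psi_P,\Psi_P)=-4c\Pi(c),\quad(\Psi_C,\Psi_C)=0 .
\label{diag}
\end{equation}

The interference $(\Psi_1,\Psi_P)$ reduces to the diagonal terms. Introduce the three-vectors $\vec r_0=(\bp_1,1)$, $\vec r_1=(\bp_1-\bk_1,1)$ and $\vec r_2=(\bp_1-\bP,1)$, and put $D_i=\bar zr_0^2+zr_i^2$. Up to a fixed orthogonal map of the last three components, $\Psi_1$ and $\Psi_P$ equal $(1-\vec r_0\cdot\vec r_i/D_i,\ \vec r_0\times\vec r_i/D_i)$ for $i=1,2$. Hence
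\[
\Psi_1\cdot\Psi_P=1-\frac{\vec r_0\cdot\vec r_1}{D_1}-\frac{\vec r_0\cdot\vec r_2}{D_2}+\frac{r_0^2\;\vec r_1\cdot\vec r_2}{D_1D_2}.
\]
When we integrate over $z$ at fixed $\bp_1$, the vector $\vec r_0$ drops out of the last term:
\[
\int_0^1dz\;\Psi_1\cdot\Psi_P=E_{01}+E_{02}-E_{12},\qquad
E_{ij}=1-\vec r_i\cdot\vec r_j\,\frac{\ln(r_i^2/r_j^2)}{r_i^2-r_j^2}.
\]
Setting $\vec r_2=\vec r_1$ shows that $2E_{01}=\int dz\,|\Psi_1|^2$. By translation invariance in $\bp_1$, the integral of each $E_{ij}$ is then fixed by (\ref{diag}). The subtractions match because $a+c-b=2\bk_1\cdot\bP$. Thus
\begin{equation}
(\Psi_1,\Psi_P)=-2\big[a\Pi(a)+c\Pi(c)-b\Pi(b)\big].
\label{1P}
\end{equation}

For $(\Psi_1,\Psi_C)$ we have $\bd=z\bk_2$ and $\Delta=1+tua+t\bar tz^2b$. Using $(\bk_1\times\bk_2)(\bC\times\bk_2)=b\,\bC\cdot\bk_1-d\,\bC\cdot\bk_2$ in (\ref{master}), we find $(\Psi_1,\Psi_C)=X_1\,\bC\cdot\bk_1+X_2\,\bC\cdot\bk_2$, with
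\begin{align*}
X_1&=-\int dz\,dt\,\Big[(1-2u)\ln\Delta+\frac{tua+2t\bar tz^2b}{\Delta}\Big],\\
X_2&=\int dz\,dt\;\frac{4ut\bar tz^2d-2tz(1-2z)ua}{\Delta}.
\end{align*}
In $X_1$ we write $tua+2t\bar tz^2b=z\partial_z\Delta+tz^2a$ and integrate by parts. This gives $X_1=\int dz\,dt\,[2u\ln\Delta-tz^2a/\Delta]-f(b)$. Next we change variables by $tz=\xi$ and $\bar z=\bar\xi\tau$, so that $z\,dz\,dt=\bar\xi\,d\xi\,d\tau$ and $\Delta=1+vq_\tau$. The symmetry $\xi\leftrightarrow\bar\xi$ allows the replacements $2\bar\xi\to1$ and $2\bar\xi^2\to1-2v$ in front of any function of $v$. Since $f-2h=-g$, we obtain
\[
X_1=\int_0^1d\tau\,[\tau h(q_\tau)-af'(q_\tau)]-f(b),\qquad
X_2=2(a+d)U-a\int_0^1d\tau\,\tau g'(q_\tau).
\]
We now claim that
\begin{equation}
\int_0^1d\tau\,\tau g'(q_\tau)=U+bW,\qquad X_1=X_0-bU-abW,\qquad X_0=-4\,\frac{a\Pi(a)-b\Pi(b)}{a-b}.
\label{ids}
\end{equation}
By (\ref{ode}) both identities are linear in $g$, and by analyticity it suffices to check them for $g=q^n$. In that case $2\Pi=(n+1)q^n$, $h=(n+2)q^n$ and $f=(2n+3)q^n$. We compare the coefficients of $a^ib^{n-1-i}$ in the first identity and of $a^ib^{n-i}$ in the second. After multiplication by $n+1$ they read
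\begin{align*}
i+1&=(i+1)(n-i)-(i+1)(n-1-i),\\
i+1-(n+1)(2n+3)&=-2(n+1)^2-(i+1)(n-i)+i(n-i),
\end{align*}
and both are true. Adding the first identity to its image under $a\leftrightarrow b$ gives the formula for $U$ in (\ref{elem}). The formula for $W$ follows from (\ref{UW}) by two partial integrations.

Since $\bC\cdot\bk_1=a(b+d)/c$ and $\bC\cdot\bP=d$, Eq.~(\ref{ids}) yields
\begin{equation}
(\Psi_1,\Psi_C)=\frac{a(b+d)}{c}X_0+ab\,(U\cos2\phi-Wd),\qquad (\Psi_P,\Psi_C)=-4d\,\Pi(c).
\label{1C}
\end{equation}
The second result is $X_1\,\bC\cdot\bk_1$ with $\bk_1\to\bP$ and $\bk_2\to0$ at fixed $\bC$. We now collect (\ref{diag}), (\ref{1P}) and (\ref{1C}). The coefficient of $\Pi(c)$ is $(4a/c)(c-a-2d)=4ab/c$. The other terms with $1/c$ cancel, because $2(b+d)=c-a+b$. They leave $-4a\Pi(a)-aX_0=4ab\,\Pi[a,b]$, and so
\begin{equation}
(A_1,A_1)=4ab\,\big[\Pi(c)/c+R\big].
\label{planar}
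\end{equation}

For the abelian part we use (\ref{master}) with $\bd=\bk_2$ and $t=\xi$. Let $\Delta_0=1+ua$ and $\Delta=\Delta_0+vb$. Terms odd in $1-2z$ integrate to zero, and $(A_1-A_2,A_1-A_2)$ equals
\[
2\int dz\,d\xi\,\Big[a(1-2u)\ln\frac{\Delta}{\Delta_0}+a(1+4u^2a)\Big(\frac1{\Delta_0}-\frac1\Delta\Big)+\frac{v\,ab-4uv\,d^2}{\Delta}\Big].
\]
A partial integration in $z$ turns the middle term into $a[vb/\Delta-(1-6u)\ln(\Delta/\Delta_0)]$. A partial integration in $\xi$ then turns $\ln(\Delta/\Delta_0)$ into $b(1-4v)/(2\Delta)$. The result is $4ab\,R_{\rm ab}$. Together with (\ref{sigma}) and (\ref{planar}) this proves (\ref{main}).

\textit{Impact factors and comparison with earlier results.} The all-order resummation is governed by the moments
\[
H_n=\int da\,db\;a^{\gamma_1-1}b^{\gamma_2-1}\int\frac{d\phi}{2\pi}\cos n\phi\;K,\qquad n=0,1,2,\dots,
\]
where ${\rm Re}\,\gamma_i>0$ and $\gamma=\gamma_1+\gamma_2$ has ${\rm Re}\,\gamma<1$. The term $\Pi(c)/c$ leads to a convolution of two powers, which is evaluated with
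\[
\int\frac{d^2\bk}{\pi}\,e^{i\bk\cdot\mathbf x+in\phi_k}(\bk^2)^{\gamma_i-1}
=i^ne^{in\phi_x}\Big(\frac4{\mathbf x^2}\Big)^{\gamma_i}\frac{\Gamma(\gamma_i+n/2)}{\Gamma(1-\gamma_i+n/2)} .
\]
The other terms are Beta integrals, by (\ref{UW}), (\ref{Rab}) and $\Pi[a,b]=\int d\tau\,\Pi'(q_\tau)$. We find
\begin{align}
H_n=\frac{4\pi\alpha_s^2N}{N^2-1}\Big\{&\frac{B(3-\gamma,3-\gamma)}{1-\gamma}
\Big[(-1)^n\Gamma^2(1-\gamma)\prod_i\frac{\Gamma(\gamma_i+n/2)}{\Gamma(1-\gamma_i+n/2)}+\rho_n\Big]\nonumber\\
&-\frac{\rho_n^{\rm ab}}{2N^2}\,\Gamma(1-\gamma)\prod_i\Gamma(\gamma_i)B(2-\gamma_i,2-\gamma_i)\Big\}.
\label{Hn}
\end{align}
The only non-zero coefficients are
\begin{gather*}
\rho_0=\prod_i\Gamma(\gamma_i)\Gamma(1-\gamma_i),\qquad
\rho_1=\frac{\prod_i\Gamma(\frac12+\gamma_i)\Gamma(\frac32-\gamma_i)}{2(2-\gamma)^2},\\
\rho_2=-\frac{\prod_i\Gamma(\gamma_i)\Gamma(2-\gamma_i)}{2(2-\gamma)^2},\qquad
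\rho_0^{\rm ab}=\frac{7-5\gamma+3\gamma_1\gamma_2}{(1-\gamma_1)(1-\gamma_2)},\qquad \rho_2^{\rm ab}=-\frac12 .
\end{gather*}

Two published results provide independent checks. First, $H_0$ coincides with Eq.~(3.12) of Ball and Ellis\cite{BE}, which tests the mass dependence. Second, for $a,b\gg1$ we have $\Pi\simeq\frac16\ln q$ and $g\simeq\frac13\ln q$ up to constants, and therefore
\[
4R\to\Big[1-\frac{c(a+b-4d)}{3(a-b)^2}\Big]\frac{\ln(a/b)}{a-b}+\frac{2ab(a+b-2d)-4(a+b)d^2}{3ab(a-b)^2}.
\]
This equals the non-singular leading-colour term in Eq.~(24) of Ref.~\cite{FFFK}, where $\vec q_2=-\bk_2$. It tests the angular dependence.

\textit{Bounds valid for every gluon distribution.} The inclusive gluon spectrum in $k_T$-factorization\cite{GLR} is
\begin{equation}
\frac{d\sigma_g}{dY\,d^2\bP}=\frac{4\pi^2\alpha_sN}{N^2-1}\,\frac{\mathcal L}{c},\qquad
\mathcal L=\int\frac{d^2\bk_1}{\pi^2}\,\F(x_1,a)\F(x_2,b).
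\end{equation}
We evaluate it at the same $x_{1,2}$ as (\ref{LL}). For $N\ge3$, every $\F\ge0$ and every $\bP\neq0$,
\begin{equation}
\boxed{\;\frac{\alpha_s}{\pi}\,\Pi\Big(\frac{\bP^2}{m^2}\Big)\frac{d\sigma_g}{dY\,d^2\bP}\ \le\ \mathcal S\ \le\
\frac{14}{5}\,\frac{\alpha_s}{\pi}\,\Pi\Big(\frac{\bP^2}{m^2}\Big)\frac{d\sigma_g}{dY\,d^2\bP}\;}
\label{bound}
\end{equation}
This follows from (\ref{main}) and three pointwise inequalities:
\begin{equation}
0.47\le\frac{R}{\Pi[a,b]}\le1.35,\qquad 0\le R_{\rm ab}\le8\,\Pi[a,b],\qquad \Pi[a,b]\le\frac43\,\frac{\Pi(c)}{c}.
\label{three}
\end{equation}
Indeed, $8/(2N^2)\le4/9<0.47$ and $1+1.35\cdot4/3=14/5$.

To prove the first inequality we use Chebyshev's integral inequality twice. The function $v/(1+vq)$ increases with $v$, and $\langle1-6v\rangle=0$, so $f'\le6\Pi'$. With $g'=\langle v(1-4v)/(1+vq)\rangle$ this gives
\[
0<h'\le4\Pi',\qquad 0\le-qg''\le g'\le2\Pi' .
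\]
Next, $\Pi'$ is convex. Hence $\Pi'(q_\tau)+\Pi'(q_{\bar\tau})$ increases with $|\tau-\frac12|$, while $\tau\bar\tau$ decreases. Using also $2\sqrt{\tau\bar\tau ab}\le q_\tau$, we get
\begin{align*}
0\le U&\le4\int_0^1d\tau\,\tau\bar\tau\,\Pi'(q_\tau)\le\tfrac23\,\Pi[a,b],\\
0\le\sqrt{ab}\,W&\le\int_0^1d\tau\,\sqrt{\tau\bar\tau}\;\Pi'(q_\tau)\le\tfrac\pi8\,\Pi[a,b].
\end{align*}
So $R/\Pi[a,b]$ is at least $\frac23-\frac\pi{16}>0.47$, and at most
\[
1+\tfrac13\max(0,1-2\cos^2\phi)+\tfrac\pi{16}|\cos\phi|\le\tfrac43+\tfrac38\big(\tfrac\pi{16}\big)^2<1.35 .
\]

For the second inequality, note that the numerator in (\ref{Rab}) lies between $0$ and $u(1-2v)+v(1-2u)$. The contribution of $u(1-2v)$ is concave in $u$, so by Jensen's inequality it can only increase when $u$ is replaced by its mean $1/6$. For $0<\xi<\frac12$ substitute $\bar\tau=\frac32\int_0^\xi d\xi'\,(1-2\xi'\bar\xi')$. This variable runs from $0$ to $\frac12$ and obeys $\bar\tau\le3v$. The contribution is therefore at most
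\[
\frac13\int_0^{1/2}\frac{d\xi\,(1-2v)}{1+a/6+vb}\le\frac29\int_{1/2}^1\frac{d\tau}{1+q_\tau/6}.
\]
The term $v(1-2u)$ gives the same integral over $0<\tau<\frac12$. By the Cauchy--Schwarz inequality, $(1+q/6)\,\Pi'(q)\ge\langle v\rangle^2=1/36$. Hence $R_{\rm ab}\le8\,\Pi[a,b]$.

For the third inequality we write
\[
\Pi[a,b]=\Big\langle v\int_0^v\frac{d\omega}{(1+\omega a)(1+\omega b)}\Big\rangle,\qquad
\frac{\Pi(c)}c=\Big\langle v\int_0^v\frac{d\omega}{1+\omega c}\Big\rangle .
\]
Put $r=\sqrt{\omega a}$ and $r'=\sqrt{\omega b}$. Then $\omega c\le(r+r')^2$ and
\[
4(1+r^2)(1+r'^2)-3[1+(r+r')^2]=(r-r')^2+(1-2rr')^2\ge0 .
\]
This completes the proof of (\ref{three}) and (\ref{bound}).

The lower constant in (\ref{bound}) is optimal at each $\bP$. For a distribution supported in $q_0<\bk^2<2q_0$ we have $\Pi[a,b]\le1/(6q_0)$, so the bound is approached as $q_0\to\infty$. The upper constant is not optimal, but for $N=3$ it cannot be reduced below $17/9$. The reason is that for fixed $b$ and $a\to\infty$,
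\[
K\simeq\frac{4\pi\alpha_s^2}{N^2-1}\,(N+2C_F)\,\frac{\ln a}{6a},\qquad C_F=\frac{N^2-1}{2N}.
\]
The two colour factors belong to gluon splitting and flavour excitation, which Ref.~\cite{LLZ} lists as mechanisms still to be added. Their lowest-order logarithms are already part of the off-shell cross section (cf.\ Refs.~\cite{CCH,CE}). Equation~(\ref{bound}) shows that the sum of all terms other than the gluon splitting term $\Pi(c)/c$, interference included, is never negative.

\textit{Exact kinematics and azimuthal correlations.} We now drop the approximation (\ref{LL}). Let $\bl=\bka+z\bk_2$ and $D=\bl^2+1+ua$. By (\ref{psi0}), the first component of $A_1$ is $(1-2z)\chi+\eta$, where $\chi=\bk_1\cdot\bl/D-\bw\cdot\bka/S$ and $\eta=2ua(1/D-1/Z)$. Since $(1-2z)^2+4u=1$, its square is at most $\chi^2+\eta^2/(4u)$. Therefore
\[
|A_1|^2\le\frac{a(D-ua)}{D^2}+\frac{\bw^2}{S}
-2\,\frac{(\bk_1\cdot\bw)(\bl\cdot\bka+1)+(\bk_1\times\bw)(\bl\times\bka)}{DS}+\frac{\eta^2}{4u}.
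\]
Insert $(\bk_1\times\bw)(\bl\times\bka)=(za/\nu)(b\,\bk_1\cdot\bka-d\,\bk_2\cdot\bka)$ and $2z\,\bk_2\cdot\bka=D-S-z^2b-ua$. The right-hand side reduces to $ab\,z^2[(\bka-\bar z\bk_1)^2+1+ub]/(DSZ)$.

Let $\zeta=(\bp_1^2+1)/(z\nu)$ be the fraction of $n_2$ carried by the quark, and let
\[
T=1-(p_1-k_1)^2=D/z=\bar z\zeta\nu+(\bp_1-\bk_1)^2+1 .
\]
In these variables the inequality becomes
\begin{equation}
\frac{u|A_1|^2}{ab}\le\frac1{\hat s\nu}+\frac{z-\zeta}{\hat s\,T}.
\label{point}
\end{equation}
The terms on the right also appear in the squared matrix element of Refs.~\cite{CCH,CC}. The bound for $A_2$ follows by exchanging the quark and antiquark, which reverses the sign of $z-\zeta$.

The rapidity difference of the two quarks satisfies $e^{2\Delta y}=z\bar\zeta/(\bar z\zeta)$. Suppose $z\ge\zeta$; the other case is symmetric. We use $T\ge\bar z\zeta\nu$ for $A_1$, drop the negative term for $A_2$, and drop the negative abelian term in (\ref{sigma}). For every $\F\ge0$ this gives
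\begin{equation}
\frac{d\sigma}{dy_1\,dy_2\,d^2\bp_1\,d^2\bp_2}\le\frac{\alpha_s^2N}{2(N^2-1)}\;\frac{1+e^{2|\Delta y|}}{\hat s\,(\hat s+\bP^2)}\;\mathcal L ,
\label{corr}
\end{equation}
where $\mathcal L$ is taken at the exact $x_{1,2}$ and at $\bP=\bp_1+\bp_2$. This bound can be integrated with any cuts, fragmentation functions and decay distributions. It therefore applies to the meson and muon observables of Ref.~\cite{LLZ}. In particular, the rate at azimuthal separation $\Delta\phi$ between the quarks is limited by the gluon spectrum at $|\bP|\ge2\sqrt{|\bp_1||\bp_2|}\cos(\Delta\phi/2)$.

Finally we integrate (\ref{point}) over angles in the pair rest frame. Let $\beta=\sqrt{1-4/\hat s}$, $\Sigma=\hat s+a+b$ and $\lambda=\Sigma^2-4ab$. Then $2T=\Sigma-\beta\sqrt\lambda\cos\theta$, where $\theta$ is measured from $k_1$. Averaging over the azimuth replaces $p_1-p_2$ by $\beta\cos\theta\,[(\Sigma-2b)k_1-(\Sigma-2a)k_2]/\sqrt\lambda$. It thus replaces $z-\zeta=(p_1-p_2)\cdot(n_2-n_1)/\nu$ by $\beta\hat s\cos\theta/\sqrt\lambda$. With $L=\ln\frac{1+\beta}{1-\beta}$ we obtain
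\[
\beta\int\frac{d\Omega}{4\pi}\,\frac{z-\zeta}{\hat sT}
=\frac2{\Sigma^2}\sum_{j\ge0}\frac{\beta^{2j+3}}{2j+3}\Big(\frac\lambda{\Sigma^2}\Big)^j\le\frac{L-2\beta}{\Sigma^2}.
\]
The measure in (\ref{sigma}) equals $u\beta\,d\Omega/4\pi$. Also $c\le2(a+b)$, so $\nu\hat s\le(2\Sigma-\hat s)\hat s\le\Sigma^2$. Hence, for all $\bk_1$ and $\bk_2$,
\begin{equation}
\hat\sigma\le\frac{\pi\alpha_s^2N}{N^2-1}\,\frac{L-\beta}{\hat s}\le\frac{\pi\alpha_s^2N}{N^2-1}\,\frac{\ln\hat s-1}{\hat s}.
\end{equation}
The last step uses $L=\ln\hat s+2\ln\frac{1+\beta}2\le\ln\hat s+\beta-1$.

For any $s_1\ge4$, the region $\hat s>s_1$ therefore contributes at most $\pi\alpha_s^2N\ln s_1/[(N^2-1)s_1]$ to $K$. By (\ref{main}) and (\ref{three}), this is at most the fraction $\varepsilon$ of $K$ given below. It follows that for $N\ge3$ and every $\F\ge0$ that does not increase with $x$, the exact spectrum (\ref{fact}) obeys
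\begin{equation}
(1-\varepsilon)\,\mathcal S(s_1+c)\ \le\ \frac{d\sigma}{dY\,d^2\bP}\ \le\ \mathcal S(4+c),\qquad
\varepsilon=\frac{c}{4\Pi(c)}\,\frac{\ln s_1}{s_1}.
\label{sandwich}
\end{equation}
For $s_1=\Lambda(4+c)$ and large $\Lambda$ one has $\varepsilon=O(\ln\Lambda/\Lambda)$, uniformly in $\bP$. The accuracy of the closed form thus depends only on how much $\F$ changes when $x$ is rescaled by a bounded factor, whatever its shape in transverse momentum.

\section{Conclusions}
\label{sec:concl}

We have calculated the kernel (\ref{main}) for heavy quark pair production by two off-shell gluons, with full dependence on the quark mass and on both transverse momenta. It gives the pair spectrum at leading $\ln(1/x)$ for any unintegrated gluon distribution. It also extends the impact factor of Ref.~\cite{BE} to all conformal spins, and the kernel of Ref.~\cite{FFFK} to massive quarks.

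The result limits the model dependence found in Ref.~\cite{LLZ}. The treatment of non-singular terms, quark links and input densities can change the heavy quark rate. As long as $\F\ge0$, however, the number of heavy pairs per produced gluon at the same $\bP$ stays between $1$ and $14/5$ times $\alpha_s\Pi(\bP^2/m^2)/\pi$. The lower limit is the best possible.

These are statements about the tree-level $k_T$-factorization formula, with scales that depend only on $m$ and $\bP$. With exact longitudinal kinematics we have the bounds (\ref{sandwich}) in place of a closed form. For single-quark spectra and azimuthal correlations we have only the upper bound (\ref{corr}). We have not made a numerical comparison with data. The best upper constant in (\ref{bound}), which for $N=3$ lies between $17/9$ and $14/5$, remains to be found.

\begin{thebibliography}{99}
\bibitem{CCH} S.~Catani, M.~Ciafaloni and F.~Hautmann, Nucl. Phys. B {\bf 366}, 135 (1991).
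\bibitem{CE} J.C.~Collins and R.K.~Ellis, Nucl. Phys. B {\bf 360}, 3 (1991).
\bibitem{LRSS} E.M.~Levin, M.G.~Ryskin, Yu.M.~Shabelski and A.G.~Shuvaev, Sov. J. Nucl. Phys. {\bf 53}, 657 (1991).
\bibitem{NNLO} S.~Catani, S.~Devoto, M.~Grazzini, S.~Kallweit and J.~Mazzitelli, JHEP {\bf 03}, 029 (2021).
\bibitem{LLZ} A.V.~Lipatov, L.~L\"onnblad and N.P.~Zotov, JHEP {\bf 01}, 010 (2004), hep-ph/0309207.
\bibitem{LDC} B.~Andersson, G.~Gustafson and J.~Samuelsson, Nucl. Phys. B {\bf 467}, 443 (1996); G.~Gustafson, L.~L\"onnblad and G.~Miu, JHEP {\bf 09}, 005 (2002).
\bibitem{LK} A.V.~Lipatov and A.V.~Kotikov, arXiv:2602.09005.
\bibitem{CC} G.~Camici and M.~Ciafaloni, Phys. Lett. B {\bf 386}, 341 (1996), hep-ph/9606427; Nucl. Phys. B {\bf 496}, 305 (1997), hep-ph/9701303.
\bibitem{BE} R.D.~Ball and R.K.~Ellis, JHEP {\bf 05}, 053 (2001), hep-ph/0101199.
\bibitem{FFFK} V.S.~Fadin, R.~Fiore, A.~Flachi and M.I.~Kotsky, Phys. Lett. B {\bf 422}, 287 (1998), hep-ph/9711427.
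\bibitem{FFP} V.S.~Fadin, R.~Fiore and A.~Papa, Phys. Rev. D {\bf 60}, 074025 (1999), hep-ph/9812456.
\bibitem{QED} H.~Cheng and T.T.~Wu, Phys. Rev. D {\bf 1}, 2775 (1970); V.N.~Gribov, L.N.~Lipatov and G.V.~Frolov, Sov. J. Nucl. Phys. {\bf 12}, 543 (1971).
\bibitem{SB} F.~Silvetti and M.~Bonvini, Eur. Phys. J. C {\bf 83}, 267 (2023), arXiv:2211.10142.
\bibitem{FL} V.S.~Fadin and L.N.~Lipatov, Nucl. Phys. B {\bf 477}, 767 (1996).
\bibitem{LB} G.P.~Lepage and S.J.~Brodsky, Phys. Rev. D {\bf 22}, 2157 (1980).
\bibitem{CGC} J.P.~Blaizot, F.~Gelis and R.~Venugopalan, Nucl. Phys. A {\bf 743}, 57 (2004); Yu.V.~Kovchegov and K.~Tuchin, Phys. Rev. D {\bf 74}, 054014 (2006).
\bibitem{GLR} L.V.~Gribov, E.M.~Levin and M.G.~Ryskin, Phys. Rep. {\bf 100}, 1 (1983).
\end{thebibliography}

\end{document}
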